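\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact dark-bright solitons with different widths: existence, uniqueness and a law for the width ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark-bright solitons whose components have different widths were recently described by a variational ansatz. We treat them without approximation, for repulsive interspecies coupling $g_{12}>0$ and arbitrary intraspecies couplings $g_{11}$, $g_{22}$. We prove that a single-hump gray soliton is uniquely determined by its velocity $v$ and the depth $D_0<1$ of its notch. When $g_{11}g_{22}<g_{12}^2$, which includes every attractive bright component, it exists if and only if $v^2<g_{11}(1-D_0)$. In miscible mixtures, solitons exist at every nonzero subsonic velocity. The widths obey an exact law: the component whose effective quantum well is deeper at the center is the narrower one, at every fraction of its height. Equivalently, the bright component is narrower if and only if $(g_{12}^2-g_{11}g_{22})(1-D_0)>(g_{12}-g_{22})v^2$. This gives the complete diagram of the width ordering in the plane of nonlinear parameters. The ratio of the half widths is unbounded when $g_{22}<0$.
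\end{abstract}
\maketitle

\section{Introduction}

A dark-bright soliton consists of a density notch in one component of a binary condensate and a localized peak in the other. Such solitons were predicted in optics and in Bose-Einstein condensates \cite{SK,BA} and have been observed in rubidium \cite{Becker,Hamner}. The closed-form solutions in common use have a tanh-sech shape with a single width. They exist in the integrable Manakov model and for a restricted set of nonintegrable couplings \cite{Yan,MZ22}. Numerical continuation finds many more solitons, whose two profiles can be quite different \cite{Yan,Char}.

Mao and Zhao \cite{MZ24} studied the width difference with a two-width variational ansatz (see also Ref.~\cite{AC}). For $g_{12}>0$ they found their variational equations to be solvable on almost all of the half plane $g_{11}>0$. They suggested that the effect comes from a difference between the effective quantum wells of the two components, and showed in an example that the width ratio passes through $1$ as the bright particle number grows. These results are approximate.

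Rigorous results are scarce. Mari\c{s} \cite{Maris} constructed global branches of traveling waves for $g_{22}=0$. L\'opez-Mart\'inez \cite{LM} obtained solitons as constrained energy minimizers in the miscible regime $g_{12}^2\le g_{11}g_{22}$, under a smallness condition, and left the immiscible regime open. Kowalczyk, Mederski and Miranda \cite{KMM} proved orbital stability of the branch whose bright component vanishes. These works do not establish uniqueness of moving dark-bright solitons, nor do they compare the two widths.

In this paper we prove uniqueness for all couplings with $g_{12}>0$, find the exact existence region for $g_{11}g_{22}\le g_{12}^2$, and turn the quantum-well picture of Ref.~\cite{MZ24} into a theorem. We regard a soliton as a curve in the plane of the two densities. Its equations then involve only the position on the curve and the area under it. Two of our tools are classical for scalar equations: shooting \cite{BLP}, and comparison of monotone solutions through their inverse functions \cite{PS}. For uniqueness of domain walls in the same system, obtained by other methods, see Refs.~\cite{AS,FSS}.

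The paper is organized as follows. Section~\ref{sec2} states the existence and uniqueness theorems and the law for the widths. Section~\ref{sec3} gives an explicit family and some observable consequences. Section~\ref{sec4} contains the conclusions. The proofs are in the appendices.

\section{The characteristics of the exact solitons}\label{sec2}

\subsection{Existence and uniqueness}

We consider
\begin{equation}\label{gp}
\begin{split}
i\partial_t\psi_1&=-\tfrac12\partial_x^2\psi_1+(g_{11}|\psi_1|^2+g_{12}|\psi_2|^2)\psi_1,\\
i\partial_t\psi_2&=-\tfrac12\partial_x^2\psi_2+(g_{12}|\psi_1|^2+g_{22}|\psi_2|^2)\psi_2,
\end{split}
\end{equation}
with $g_{12}>0$ throughout and the background density of $\psi_1$ scaled to $1$. Traveling waves have the form
\[
\psi_1=u(\xi)e^{-ig_{11}t},\qquad
\psi_2=\phi(\xi)e^{ivx+i(\lambda-v^2-2g_{12})t/2},\qquad \xi=x-vt,
\]
with real $\phi$ and a real constant $\lambda$. Let $D=1-|u|^2$ be the density deficit of the dark component and $n=\phi^2$ the bright density. Then
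\begin{equation}\label{ode}
u''=2ivu'+2U_1u,\qquad \phi''=(\lambda+2U_2)\phi,
\end{equation}
where
\begin{equation}
U_1=-g_{11}D+g_{12}n,\qquad U_2=-g_{12}D+g_{22}n
\end{equation}
are the effective quantum wells of Ref.~\cite{MZ24}.

By a \emph{soliton} we mean a solution of Eq.~\eqref{ode} with a single hump: $\phi>0$, the functions $D$ and $n$ are even and nonincreasing for $\xi>0$, $D(0)>0$, and $D,n,u',\phi'\to0$ at infinity. No functional form is assumed. Solitons differing by a constant phase are identified. We write
\begin{equation}
D_0=D(0),\qquad n_0=n(0),\qquad b=|u'(0)|^2/D_0^2 .
\end{equation}
The soliton is \emph{gray} if $D_0<1$, even when it is at rest, and \emph{black} if $D_0=1$. One always has $v^2=(1-D_0)b$, so that
\[
b=\frac{v^2}{1-D_0}\quad\text{for gray solitons.}
\]

\begin{theorem}[Uniqueness]\label{th1}
Every soliton satisfies
\begin{equation}\label{nec}
0\le b<g_{11},\qquad g_{22}(g_{11}-b)<g_{12}^2 .
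\end{equation}
There is at most one gray soliton with given $(v,D_0)$. Up to the sign of $v$, there is at most one soliton with given $(D_0,n_0)$. Among solitons of the same depth, $n_0$ strictly decreases as $b$ increases.
\end{theorem}

\begin{theorem}[Existence]\label{th2}
Let $g_{11}>0$ and $0<D_0<1$.

(a) If $g_{11}g_{22}<g_{12}^2$, a soliton with velocity $v$ and depth $D_0$ exists if and only if
\begin{equation}\label{tri}
v^2<g_{11}(1-D_0).
\end{equation}
If $g_{11}g_{22}=g_{12}^2$, it exists if and only if Eq.~\eqref{tri} holds and $v\ne0$.

(b) Let $g_{11}g_{22}>g_{12}^2$ and $v_c^2=g_{11}-g_{12}^2/g_{22}$. For $v^2\ge v_c^2$, Eq.~\eqref{tri} is again necessary and sufficient. For $0<v^2<v_c^2$, the depth must satisfy $1-v^2/v_c^2<D_0<1-v^2/g_{11}$, and every depth sufficiently close to the upper end occurs. No gray soliton has $v=0$.
\end{theorem}

Theorem~\ref{th1} is proved in Appendices~\ref{appA} and \ref{appB}, and Theorem~\ref{th2} in Appendix~\ref{appC}. The solitons constructed there are exponentially localized, so their particle number $N_b=\int n\,d\xi$ is finite.

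The existence region in the plane of nonlinear parameters is therefore exactly the half plane $g_{11}>0$. For $g_{11}g_{22}<g_{12}^2$, the gray solitons are in one-to-one correspondence with the points of the region \eqref{tri}. Its boundary $D_0=1-v^2/g_{11}$ is the depth-velocity relation of the scalar dark soliton.

Part (a) covers the immiscible regime left open in Ref.~\cite{LM}. The minimizers found there are labeled by mass and momentum, so part (b) complements that theorem and does not contain it. They satisfy our definition, and Theorems~\ref{th1} and \ref{th3} apply to them.

\subsection{The law for the widths}

The known equal-width solution \cite{Yan,MZ22} is
\begin{equation}\label{nies}
u=\sqrt{D_0}\tanh(w\xi)+i\sqrt{1-D_0},\qquad \phi=\sqrt{n_0}\sech(w\xi),
\end{equation}
or its complex conjugate. It exists whenever $U_1(0)=U_2(0)=-w^2<0$, and has $b=w^2/D_0$.

Allowing two widths in this formula never gives an exact solution. Indeed, if $\phi\propto\sech(w_2\xi)$, the second of Eqs.~\eqref{ode} forces $D\propto\sech^2(w_2\xi)$. We therefore compare the normalized profiles $D/D_0$ and $n/n_0$ directly. We also use the central inverse widths
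\[
w_1^2=-\frac{D''(0)}{2D_0},\qquad w_2^2=-\frac{n''(0)}{2n_0},
\]
which reduce to the usual ones for $\sech^2$ profiles.

\begin{theorem}[Width law]\label{th3}
For any soliton, gray or black, let
\begin{equation}\label{Delta}
\Delta=U_1(0)-U_2(0)=(g_{12}-g_{11})D_0+(g_{12}-g_{22})n_0 .
\end{equation}
Then
\begin{equation}\label{law}
\operatorname{sgn}\left[\frac{D(\xi)}{D_0}-\frac{n(\xi)}{n_0}\right]=\operatorname{sgn}\Delta
\qquad\text{for every }\xi\ne0 .
\end{equation}
If $\Delta=0$, the soliton is the solution \eqref{nies}. In all cases $w_1^2/w_2^2$ lies in the closed interval with endpoints $1$ and $U_1(0)/U_2(0)$.
\end{theorem}

The proof is in Appendix~\ref{appD}. The two normalized profiles never cross, so the component with the deeper well at the center is narrower at every fraction of its height. If the two widths agree at even one such fraction, the soliton is exactly of tanh-sech form.

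\subsection{Controlling the width ordering}

The ordering can be predicted from the velocity and the depth alone.

\begin{corollary}\label{cor}
The sign of $\Delta$ equals the sign of
\begin{equation}\label{Theta}
\Theta=g_{12}^2-g_{11}g_{22}-(g_{12}-g_{22})\,b .
\end{equation}
For $g_{11}>0$, the narrower component is the one given in Table~\ref{tab}.
\end{corollary}

\begin{table}[h]
\caption{The narrower component. The entries ``bright'', ``dark'' and ``equal'' hold for every soliton. ``Both'' means that solitons of each kind exist.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $g_{11}g_{22}<g_{12}^2$ & $g_{11}g_{22}=g_{12}^2$ & $g_{11}g_{22}>g_{12}^2$\\ \hline
$g_{11}<g_{12}$ & bright & bright & both\\
$g_{11}=g_{12}$ & bright & equal (Manakov) & dark\\
$g_{11}>g_{12}$ & both & dark & dark
\end{tabular}
\end{ruledtabular}
\end{table}

The width ratio can thus be tuned through $1$ exactly when $(g_{11}-g_{12})(g_{12}^2-g_{11}g_{22})>0$. The switch occurs at
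\[
b=b_*=\frac{g_{12}^2-g_{11}g_{22}}{g_{12}-g_{22}},\qquad
\frac{n_0}{D_0}=\frac{g_{11}-g_{12}}{g_{12}-g_{22}} .
\]
At a fixed velocity with $0<v^2<b_*$, it occurs at the single depth $D_0=1-v^2/b_*$. For an attractive bright component the difference can be made as large as desired.

\begin{proposition}\label{prop}
Let $g_{11}>0>g_{22}$. As $D_0\uparrow1$ and $b\to0$, the half width at half maximum of $D$, divided by that of $n$, tends to infinity.
\end{proposition}

Both statements are proved in Appendix~\ref{appE}.

\section{An explicit family and observable consequences}\label{sec3}

The following family illustrates the theorems in closed form; we make no claim of priority for it. Let $g_{22}=8g_{12}/3$, $h=g_{12}/3$ and $0<v^2<g_{11}<h$. Put $k^2=g_{11}-v^2$ and $\Gamma^2=(h-2g_{11})^2+4v^2(h-g_{11})$, with $k,\Gamma>0$. Then
\begin{equation}\label{explicit}
D=\frac{2k^2}{h+\Gamma\cosh(2k\xi)},\qquad
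n=\frac{h-g_{11}}{2h}\,D^2,\qquad \lambda=4k^2,
\end{equation}
together with $u=\sqrt{1-D}\,e^{i\theta}$ and $\theta'=-vD/(1-D)$, is an exact soliton.

To check this, insert $A=nD/3$ into the first integrals \eqref{I1} and \eqref{I2} below. Both reduce to
\[
D'^2=4D^2[k^2-hD+(h-g_{11})D^2],
\]
which Eq.~\eqref{explicit} solves. The bracket equals $-v^2$ at $D=1$, so its smaller root $D_0$ is less than $1$. Differentiating the first integrals returns Eq.~\eqref{ode}. Here $n/n_0=(D/D_0)^2$ and $w_2=\sqrt2\,w_1$ at every velocity, as the upper left entry of Table~\ref{tab} allows.

The examples of Ref.~\cite{MZ24} agree with the exact law. For $(g_{11},g_{12},g_{22})=(0.5,1,-1.5)$, every soliton has the narrower bright component. For $(1.5,1,-1.5)$, the switch is at $n_0/D_0=0.2$. The two variational profiles reported for these couplings have $D_0=1$ and $n_0\approx0.048$ and $1.44$. They have the narrower dark and the narrower bright component, respectively.

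Equation~\eqref{law} can be tested on a single density image, since $\Delta$ involves only the two central densities. The $^{87}$Rb scattering lengths quoted in Ref.~\cite{MZ24} give $g_{11}:g_{12}:g_{22}=100.86:98.98:94.57$. This is the lower left entry of Table~\ref{tab}, with the switch at $n_0/D_0\approx0.43$. Below the switch, $1<U_1(0)/U_2(0)<g_{11}/g_{12}$, so $w_1$ exceeds $w_2$ by less than $1\%$. A markedly narrower notch therefore requires retuning the interactions.

\section{Conclusion and discussion}\label{sec4}

We have shown that gray single-hump dark-bright solitons are uniquely labeled by velocity and depth for every choice of couplings with $g_{12}>0$. Their existence region is explicit, except for slow solitons in strictly miscible mixtures. The width ordering is fixed by the sign of the difference between the two quantum wells at the center, or equivalently by Eq.~\eqref{Theta}.

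Several questions remain. For $0<v^2<v_c^2$ in the miscible regime, we bound the admissible depths but do not determine them completely. Our uniqueness and width results include black solitons, whereas the existence proof concerns gray ones. The comparison arguments use $g_{12}>0$ and do not cover attractive interspecies coupling or multihump states. Finally, we make no claim about dynamical stability.

\appendix

\section{First integrals and necessary conditions}\label{appA}

Equation~\eqref{ode} gives $[\operatorname{Im}(\bar uu')]'=-vD'$ and $(|u'|^2)'=-2U_1D'$. For a soliton and $\xi\ge0$, define
\[
A(\xi)=\int_\xi^\infty n|D'|\,d\xi,\qquad A'=nD' .
\]
This is the area under the curve $n(D)$. Integrating from infinity,
\begin{equation}\label{I0}
\operatorname{Im}(\bar uu')=-vD,\qquad |u'|^2=g_{11}D^2-2g_{12}A .
\end{equation}
We have $\operatorname{Re}(\bar uu')=-D'/2$ and $|\bar uu'|^2=(1-D)|u'|^2$. These relations and the equation for $\phi$ yield
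\begin{align}
\tfrac14D'^2&=(1-D)(g_{11}D^2-2g_{12}A)-v^2D^2,\label{I1}\\
\phi'^2&=\lambda n+g_{22}n^2-2g_{12}(Dn-A),\label{I2}\\
D''&=-4v^2D-2g_{11}D^2+4g_{12}A-4(1-D)U_1 .\label{Dpp}
\end{align}
Differentiating the equations for $\phi''$ and $D''$ gives
\begin{equation}\label{third}
(\phi')''=c_1\phi'-2g_{12}\phi D',\qquad (D')''=c_2D'-4g_{12}(1-D)n',
\end{equation}
where $c_1=\lambda+2U_2+4g_{22}n$ and $c_2=8U_1-4v^2+4g_{11}(1-D)$.

Thus $\phi'$ and $D'$ are nonpositive solutions of inequalities $y''\ge cy$ on $\xi\ge0$. They vanish at $0$ and are not identically zero. The strong maximum principle and Hopf's boundary lemma \cite{PW} need no sign condition on $c$ when the maximum is zero. They give
\begin{equation}\label{strict}
D'<0,\quad \phi'<0\quad(\xi>0),\qquad D''(0)<0,\quad\phi''(0)<0 .
\end{equation}
In particular, $n$ is a smooth increasing function of $D\in(0,D_0)$, and it is $C^1$ up to $D_0$. Also $0<A<Dn$.

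Write $p=1-D_0$ and $A_0=A(0)=\sigma D_0^2/2$. At $\xi=0$ the identities above give
\begin{gather}
b=g_{11}-g_{12}\sigma,\qquad v^2=pb,\qquad
\lambda=2g_{12}\Big(D_0-\frac{A_0}{n_0}\Big)-g_{22}n_0,\label{center}\\
-\tfrac12D''(0)=g_{11}D_0^2+2g_{12}\Big(pn_0-A_0-\frac{2pA_0}{D_0}\Big),\qquad
-\tfrac12n''(0)=2g_{12}A_0-g_{22}n_0^2 .\label{curv}
\end{gather}
Since $\sigma>0$, we have $0\le b<g_{11}$. Dividing Eq.~\eqref{I2} by $n$ and letting $\xi\to\infty$ shows that $\lambda\ge0$. Then $\phi''(0)<0$ implies $U_2(0)<0$. If $g_{22}>0$, the inequality $\lambda\ge0$ can be written as
\[
g_{22}g_{12}\sigma D_0^2\le g_{12}^2D_0^2-U_2(0)^2 .
\]
Hence, with $s_0=n_0/D_0$,
\begin{equation}\label{J}
g_{22}s_0<g_{12},\qquad g_{22}\sigma<g_{12}.
\end{equation}
Both inequalities are trivial for $g_{22}\le0$. This proves Eq.~\eqref{nec}, and with it all the necessary conditions in Theorem~\ref{th2}.

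\section{Uniqueness of the solitons}\label{appB}

Take two solitons with the same depth $D_0$, peak densities $m_1,m_2$ and total areas $A_1,A_2$. We prove that
\begin{equation}\label{claim}
m_1\ge m_2\ \text{ and }\ A_1\le A_2\quad\Longrightarrow\quad m_1=m_2\ \text{ and }\ A_1=A_2 .
\end{equation}
By Eq.~\eqref{center}, $A_0$ is a decreasing function of $b$ at fixed depth. Moreover, $(D_0,n_0,A_0)$ fix $v^2$, $\lambda$ and, up to a phase and the sign of $v$, the initial data of Eq.~\eqref{ode}. So Eq.~\eqref{claim} implies the remaining statements of Theorem~\ref{th1}.

For a soliton with peak density $m$, we use the area-preserving coordinates
\[
z=m(D_0-D),\qquad \nu=n/m,\qquad a(z)=A_0-A=\int_0^z\nu\,dz .
\]
The function $\nu(z)$ decreases from $1$ to $0$ on $[0,mD_0]$, and $a(mD_0)=A_0$. Put $d=z/m$ and $D=D_0-d$. After eliminating $v$ and $\lambda$ by Eq.~\eqref{center}, Eqs.~\eqref{I1} and \eqref{I2} become $z'^2=4mF$ and $\nu'^2=4mG$, where
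\begin{align}
F(z,a;m,A_0)&=m\Big\{g_{11}D^2d+2g_{12}\Big[(p+d)(a-A_0)+pA_0\frac{D^2}{D_0^2}\Big]\Big\},\\
G(z,\nu,a;m,A_0)&=\nu\Big\{-g_{22}\nu(1-\nu)+\frac{2g_{12}}{m^2}Y\Big\},\qquad
Y=\nu z+(1-\nu)A_0-a .\label{G}
\end{align}
Therefore $d\nu/dz=-\sqrt{G/F}$ for $0<z<mD_0$.

In this range, $F$ increases strictly with $a$ and decreases with $A_0$. The function $G$ decreases strictly with $a$ and increases with $A_0$. At fixed $z$, $a$ and $A_0$,
\begin{equation}\label{Fm}
\frac{\partial F}{\partial m}=2g_{11}Dd^2+2g_{12}\,p\Big(a-A_0\frac{d^2}{D_0^2}\Big).
\end{equation}
Along any soliton,
\begin{equation}\label{Ypos}
Y=\nu(z)\int_0^z(1-\nu)\,dz+[1-\nu(z)]\int_z^{mD_0}\nu\,dz>0 .
\end{equation}
Hence $G$, evaluated on the data $(z,\nu_2,a_2,A_2)$ of the second soliton, decreases with $m$. Since $a_2$ is concave, for $m\ge m_2$ and $z<m_2D_0$ we have
\[
a_2(z)\ge A_2\frac{z}{m_2D_0}\ge A_2\Big(\frac{z}{mD_0}\Big)^2 .
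\]
By Eq.~\eqref{Fm}, $F$ evaluated on the same data increases with $m$ for $m\ge m_2$.

Now suppose that $m_1\ge m_2$ and $A_1\le A_2$, with at least one strict inequality. Equation~\eqref{curv} gives the initial slope
\[
-\frac{d\nu}{dz}(0)=\frac{2g_{12}A_0/m^2-g_{22}}{g_{11}D_0^2+2g_{12}(pm-A_0-2pA_0/D_0)} .
\]
Numerator and denominator are positive by Eq.~\eqref{strict}. For the first soliton the numerator is strictly smaller and the denominator is no smaller. So $\nu_1>\nu_2$ for small $z>0$.

Suppose the curves first meet at some $z\in(0,m_2D_0)$. There $a_1>a_2$, and the monotonicity properties above give
\begin{align*}
F(z,a_1;m_1,A_1)&>F(z,a_2;m_1,A_2)\ge F(z,a_2;m_2,A_2),\\
G(z,\nu,a_1;m_1,A_1)&<G(z,\nu,a_2;m_1,A_2)\le G(z,\nu,a_2;m_2,A_2).
\end{align*}
Thus $d\nu_1/dz>d\nu_2/dz$ at that point, which is impossible at a first meeting from above. Hence $\nu_1>\nu_2$ on all of $(0,m_2D_0)$, and
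\[
A_1=\int_0^{m_1D_0}\nu_1\,dz>\int_0^{m_2D_0}\nu_2\,dz=A_2 .
\]
This contradiction proves Eq.~\eqref{claim}.

\section{Existence of the solitons}\label{appC}

\emph{Trial orbits.} Fix $D_0\in(0,1)$ and $v$ such that $b=v^2/p$ satisfies Eq.~\eqref{nec}. This fixes $\sigma$ and $A_0>0$, with $g_{22}\sigma<g_{12}$. For each $n_0>0$, define $\lambda$ by Eq.~\eqref{center} and solve Eq.~\eqref{ode} with
\[
u(0)=\sqrt p,\qquad u'(0)=-ivD_0/\sqrt p,\qquad \phi(0)=\sqrt{n_0},\qquad\phi'(0)=0 .
\]
The symmetry $(u,\phi)(\xi)\mapsto(\bar u,\phi)(-\xi)$ shows that $D$ and $\phi$ are even. Define $A$ by $A'=nD'$ and $A(0)=A_0$. Equations \eqref{I0}--\eqref{third} and \eqref{curv} then hold, because the integration constants agree at $\xi=0$.

Combining Eqs.~\eqref{I1} and \eqref{I2},
\begin{equation}\label{W}
\frac{D'^2}{4(1-D)}+\phi'^2=W:=D^2\Big(g_{11}-\frac{v^2}{1-D}\Big)-2g_{12}Dn+g_{22}n^2+\lambda n .
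\end{equation}
At a point where $D'=\phi'=0$, we have $W=0$, $D''=2(1-D)\partial_DW$ and $\phi''=\phi\,\partial_nW$. Computing $D\partial_DW+n\partial_nW$ gives
\begin{equation}\label{rest}
\frac{DD''}{2(1-D)}+\phi\phi''=-\lambda n-\frac{v^2D^3}{(1-D)^2}\qquad\text{where }D'=\phi'=0 .
\end{equation}

\emph{Two open sets.} We define two sets of values of $n_0$.
\begin{itemize}
\item $n_0\in\mathcal P$ if $D''(0)<0$ and, for some $\xi_1>0$, we have $D'<0$ and $\phi>0$ on $(0,\xi_1]$, while $\phi'(\xi_1)>0$ or $A(\xi_1)<0$.
\item $n_0\in\mathcal M$ if $\phi''(0)<0$ and, for some $\xi_1>0$, we have $\phi'<0$ and $A>0$ on $(0,\xi_1]$, while $D'(\xi_1)>0$ or $\phi(\xi_1)<0$.
\end{itemize}
Both sets are open, by continuous dependence on $n_0$. They are disjoint, because the two sets of conditions conflict at the smaller of the two values of $\xi_1$.

\emph{If $\lambda>0$ and $n_0\notin\mathcal P\cup\mathcal M$, the orbit is a soliton.} By Eq.~\eqref{rest}, $D''(0)$ and $\phi''(0)$ are not both nonnegative. Suppose $\phi''(0)\ge0>D''(0)$. Then $\phi'>0$ for small $\xi>0$, since in the case of equality Eq.~\eqref{third} gives $\phi''''(0)>0$. So $n_0\in\mathcal P$. In the same way, $D''(0)\ge0>\phi''(0)$ gives $n_0\in\mathcal M$. Hence both second derivatives are negative.

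Let $(0,\xi_*)$ be the maximal interval on which $D'<0$, $\phi'<0$, $\phi>0$ and $A>0$. On it $D>0$, since Eq.~\eqref{I1} excludes $D=0$ when $A>0$. The orbit and its derivatives are bounded there. If $\xi_*<\infty$, the orbit continues past $\xi_*$, and one of the following holds at $\xi_*$.
\begin{enumerate}
\item[(i)] $\phi=0$. Then $\phi'<0$, as otherwise $\phi\equiv0$. Equation~\eqref{I2} gives $A>0$, so $n_0\in\mathcal M$.
\item[(ii)] $\phi>0$ and $A=0$. Suppose $D'=0$. Since $(1-D)g_{11}>v^2$, Eq.~\eqref{I1} gives $D=0$. Then Eq.~\eqref{Dpp} gives $D''<0$, which contradicts $D'<0$ to the left of $\xi_*$. So $D'<0$, the function $A$ changes sign, and $n_0\in\mathcal P$.
\item[(iii)] $\phi>0$, $A>0$, and exactly one of $D'$, $\phi'$ vanishes. By Eq.~\eqref{third}, that function has a positive second derivative at $\xi_*$. Being negative to the left, it must have a simple zero, and so it changes sign. Thus $n_0\in\mathcal M$ if $D'=0$, and $n_0\in\mathcal P$ if $\phi'=0$.
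\item[(iv)] $\phi>0$, $A>0$ and $D'=\phi'=0$. Then $D''\ge0$ and $\phi''\ge0$, contradicting Eq.~\eqref{rest}.
\end{enumerate}
Therefore $\xi_*=\infty$, and $D$, $\phi$, $A$ decrease to limits. By Eqs.~\eqref{ode} and \eqref{I1}--\eqref{Dpp}, the first and second derivatives of $D$ and $\phi$ have limits too, which must be zero. Equation~\eqref{rest} then holds in the limit and gives $n\to0$. Next, Eq.~\eqref{I2} gives $A\to0$, Eq.~\eqref{I1} gives $D\to0$, and Eq.~\eqref{I0} gives $u'\to0$. The orbit is a soliton.

Since $\lambda>0$, $\phi$ decays exponentially. So does $D$, by comparison, because Eq.~\eqref{Dpp} gives $D''\ge2(g_{11}-v^2)D-4g_{12}n$ for large $\xi$.

\emph{A point of $\mathcal P$.} Let $n_-$ be the smallest positive zero of
\[
n_0\lambda=-g_{22}n_0^2+2g_{12}D_0n_0-2g_{12}A_0 .
\]
This polynomial is negative at $0$ and positive at $\sigma D_0$, so $n_-<\sigma D_0$.

If $g_{22}>0$, take $n_+=\sqrt{2g_{12}A_0/g_{22}}$, the geometric mean of the two zeros. Then $\lambda>0$ on $(n_-,n_+]$. At $n_+$ we have $\phi''(0)=0$ by Eq.~\eqref{curv}, hence $D''(0)<0$ by Eq.~\eqref{rest}, and $n_+\in\mathcal P$.

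If $g_{22}\le0$, then $\lambda>0$ for all $n_0>n_-$. Put $y=\sqrt{n_0}\,\xi$, $\chi=\phi/\sqrt{n_0}$ and $\alpha=A/n_0$. As $n_0\to\infty$, the equations converge regularly to
\[
D_{yy}=4g_{12}[\alpha-(1-D)\chi^2],\qquad \chi_{yy}=g_{22}(2\chi^2-1)\chi,\qquad \alpha_y=\chi^2D_y,
\]
with $D(0)=D_0$, $\chi(0)=1$ and $\alpha(0)=D_y(0)=\chi_y(0)=0$. Here $D_{yy}(0)=-4g_{12}p<0$. So for some $y_1>0$ we have $D_y<0$ and $\chi>0$ on $(0,y_1]$, and $\alpha(y_1)<0$. By continuous dependence, every sufficiently large $n_+$ belongs to $\mathcal P$.

\emph{A point of $\mathcal M$.} We show that $n_-\in\mathcal M$ in the cases listed in Theorem~\ref{th2}. For this orbit $\lambda=0$ and $\phi''=2U_2\phi$. Also $U_2(0)<0$, because $n_-<\sigma D_0$ and $g_{22}\sigma<g_{12}$. If $D''(0)\ge0$, then $n_-\in\mathcal M$ as before. Otherwise define $\xi_*$ as above.

It suffices to prove that $U_2<0$ on $[0,\xi_*)$. Indeed, $\phi$ is then strictly concave there, so $\xi_*<\infty$ and $\phi'(\xi_*)<0$. Equation~\eqref{I2} gives
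\[
2g_{12}A=\phi'^2+n(g_{12}D-U_2)>0\qquad\text{at }\xi_* .
\]
So either case (i) occurs, or case (iii) with $D'=0$. Neither used $\lambda>0$, and both give $n_-\in\mathcal M$.

For $g_{22}\le0$, the inequality $U_2<0$ is immediate. Let $g_{22}>0$. At a zero of $U_2$ in $[0,\xi_*)$, Eq.~\eqref{W} would give
\[
0\le W=D^2\Big(g_{11}-\frac{g_{12}^2}{g_{22}}-\frac{v^2}{1-D}\Big),\qquad D>0 .
\]
This is impossible if $g_{11}g_{22}<g_{12}^2$. It is also impossible if $v\neq0$ and $v^2\ge g_{11}-g_{12}^2/g_{22}$.

There remains the case $0<v^2<v_c^2$ with $D_0\uparrow1-v^2/g_{11}$. Then $\sigma\to0$, so Eq.~\eqref{nec} holds and $n_-\to0$. On $[0,\xi_*)$, Eq.~\eqref{I1} gives $|D'|\le2\sqrt{g_{11}}\,D$, and hence
\begin{equation}\label{Dlow}
D\ge D_0e^{-2\sqrt{g_{11}}\,\xi}.
\end{equation}
Put $r_0=g_{12}D_0e^{-2\sqrt{g_{11}}}$ and $L=1+1/r_0$, which stays bounded in this limit. For $n_-$ small enough,
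\[
-2U_2\ge g_{12}D_0e^{-2\sqrt{g_{11}}\,\xi}\qquad\text{for }\xi\le L,\ \xi<\xi_* .
\]
The function $r=-\phi'/\phi$ satisfies $r'=r^2-2U_2$ and $r(0)=0$. If $\xi_*>L$, then $r(1)\ge r_0$ and $r'\ge r^2$ on $[1,L]$, so $r$ would blow up by $\xi=L$. Hence $\xi_*\le L$, and $U_2<0$ on $[0,\xi_*)$.

\emph{Conclusion.} The interval $[n_-,n_+]$ is connected and meets both of the disjoint open sets $\mathcal M$ and $\mathcal P$. Some interior point therefore belongs to neither. It has $\lambda>0$ and gives a soliton. This proves Theorem~\ref{th2}.

\section{The width law}\label{appD}

We compare the curve $n(D)$ with its chord $n=s_0D$. Define the area between them,
\[
S(D)=\tfrac12s_0D^2-A,\qquad S_0=S(D_0).
\]
A dot denotes $d/dD$. Then $\dot S=s_0D-n$, $S(0)=0$ and $\dot S(D_0)=0$. Equation~\eqref{law} says that $\dot S$ has the sign of $\Delta$ on $(0,D_0)$. Put
\[
q_1=g_{11}-g_{12}s_0,\qquad q_2=g_{12}-g_{22}s_0,\qquad \delta=q_2-q_1=\Delta/D_0 .
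\]

\emph{An equation for $S$.} Equations \eqref{I1}, \eqref{I2} and \eqref{center} give
\begin{align}
R_1:=\Big(\frac{D'}{2D}\Big)^2&=q_1(D_0-D)+2g_{12}\Big[\frac{(1-D)S}{D^2}-\frac{pS_0}{D_0^2}\Big],\label{R1}\\
R_2:=\Big(\frac{n'}{2n}\Big)^2&=q_2(D_0-D)-\frac{2g_{12}}{s_0}\Big[\frac SD-\frac{S_0}{D_0}\Big]+K\dot S,
\end{align}
where $K=2g_{12}A/(s_0Dn)-g_{22}$. Introduce
\begin{equation}
\omega(D)=\frac1{s_0D}+\frac{1-D}{D^2},\qquad
T(D)=\frac{S_0\,\omega(D_0)+\delta(D_0-D)/(2g_{12})}{\omega(D)} .
\end{equation}
On $(0,1]$, the function $\omega$ is positive, strictly decreasing and strictly convex. In this notation,
\[
R_2-R_1=2g_{12}\omega\,(T-S)+K\dot S .
\]
On the other hand, $R_2/R_1=(D\dot n/n)^2$ and $D\dot n/n-1=(\dot S-D\ddot S)/n$. Therefore
\[
R_2-R_1=M(\dot S-D\ddot S),\qquad M=\frac{R_1}{n}\Big(1+\frac{D\dot n}{n}\Big)>0 .
\]
Equating the two expressions gives, on $(0,D_0)$,
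\begin{equation}\label{Seq}
\ddot S=\mu\,(S-T)+\eta\,\dot S,
\end{equation}
with smooth coefficients $\mu=2g_{12}\omega/(DM)>0$ and $\eta=(M-K)/(DM)$.

At the endpoint, Eq.~\eqref{curv} becomes
\begin{equation}\label{ww}
w_1^2=q_1D_0+2g_{12}S_0\frac{2-D_0}{D_0^2},\qquad
w_2^2=q_2D_0-\frac{2g_{12}S_0}{n_0}.
\end{equation}
Hence $w_1^2-w_2^2=2g_{12}D_0\,\omega(D_0)\dot T(D_0)$. Also $\ddot S(D_0)=s_0(1-w_2^2/w_1^2)$. It follows that
\begin{equation}\label{end}
T(D_0)=S_0,\qquad \dot S(D_0)=0,\qquad \operatorname{sgn}\ddot S(D_0)=\operatorname{sgn}\dot T(D_0).
\end{equation}

The next three steps use only $S(0)=0$, the formula for $T$, and Eqs.~\eqref{Seq} and \eqref{end}. These are unchanged under $(\delta,S,T)\mapsto-(\delta,S,T)$, so we may assume $\delta\ge0$.

\emph{Step 1: $S\ge0$.} If $S_0<0$, then $\dot T(D_0)<0$, so by Eq.~\eqref{end} we have $S<S_0$ just to the left of $D_0$. Thus, whatever the sign of $S_0$, a negative minimum of $S$ would be attained at an interior point, with $S<\min(0,S_0)$. At that point
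\[
T\ge S_0\,\omega(D_0)/\omega\ge\min(0,S_0)>S .
\]
Equation~\eqref{Seq} gives $\ddot S<0$, which is impossible at a minimum.

If $\delta=0$, the same argument applies to $-S$, so $S\equiv0$. Then $n=s_0D$, and Eq.~\eqref{R1} gives $D=D_0\sech^2(\sqrt{q_1D_0}\,\xi)$. This is the solution \eqref{nies}. From now on let $\delta>0$.

\emph{Step 2: a property of $T$.} We claim that
\begin{equation}\label{uni}
\dot T(D_1)\le0,\quad 0<D_1<D_0\quad\Longrightarrow\quad \dot T<0\ \text{ on }(D_1,D_0].
\end{equation}
Let $c=T(D_1)$, which is positive because $S_0\ge0$. The function $H=\omega\,(T-c)$ is an affine function minus $c\omega$, so it is strictly concave. Since $H(D_1)=0$ and $\dot H(D_1)\le0$, both $H$ and $\dot H$ are negative on $(D_1,D_0]$. There $T<c$ and $\omega\dot T=\dot H+(c-T)\dot\omega<0$, as claimed.

As a consequence,
\begin{equation}\label{forb}
\text{no }D_1\in(0,D_0)\text{ has both }\dot T(D_1)\le0\text{ and }S(D_1)\ge T(D_1).
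\end{equation}
Otherwise Eq.~\eqref{uni} gives $T>S_0$ on $[D_1,D_0)$, and in particular $S(D_1)>S_0$. By Eq.~\eqref{end}, $S<S_0$ just to the left of $D_0$. The minimum of $S$ on $[D_1,D_0]$ is then interior and has $S<S_0<T$. This contradicts Eq.~\eqref{Seq} as in Step 1.

\emph{Step 3: $\dot S>0$.} Suppose $\dot S<0$ on a maximal interval $(D_a,D_b)$. Step 1 gives $D_a>0$. At $D_a$ we have $\dot S=0$ and $\ddot S\le0$, so $S\le T$. At $D_b$ we have $S\ge T$, by Eq.~\eqref{Seq} if $D_b<D_0$ and by Eq.~\eqref{end} if $D_b=D_0$. Therefore
\[
T(D_a)\ge S(D_a)>S(D_b)\ge T(D_b).
\]
So $\dot T<0$ somewhere in $(D_a,D_b)$, and Eq.~\eqref{uni} gives $\dot T(D_b)<0$. If $D_b<D_0$, this contradicts Eq.~\eqref{forb}. If $D_b=D_0$, Eq.~\eqref{end} gives $\dot S>0$ just to the left of $D_0$, again a contradiction. Thus $\dot S\ge0$.

If $\dot S=0$ at an interior point, then $\ddot S=0$ and $\dddot S\ge0$ there. Equation~\eqref{Seq} and its derivative give $S=T$ and $\dddot S=-\mu\dot T$. Hence $\dot T\le0$, contradicting Eq.~\eqref{forb}. This proves Eq.~\eqref{law}.

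\emph{The bound on $w_1/w_2$.} We have shown that $S_0$ has the sign of $\Delta$. Recall that $q_jD_0=-U_j(0)$ and that $q_2>0$ by Eq.~\eqref{J}. If $\Delta>0$, Eq.~\eqref{law} gives $w_1\le w_2$, and Eq.~\eqref{ww} gives $w_1^2/w_2^2>q_1/q_2$. If $\Delta<0$, both inequalities are reversed. This completes the proof of Theorem~\ref{th3}.

\section{Controlling the width ordering}\label{appE}

\emph{Proof of Corollary~\ref{cor}.} Let $\ell(s)=g_{12}-g_{11}+(g_{12}-g_{22})s$. Then $\Delta=D_0\ell(s_0)$ and, by Eq.~\eqref{center}, $\Theta=g_{12}\ell(\sigma)$. By Eq.~\eqref{J}, both $s_0$ and $\sigma$ lie in the interval $J=\{s>0:\ g_{22}s<g_{12}\}$.

If $\ell$ vanishes identically or has no zero in $J$, the two signs agree. Otherwise $\ell$ has a simple zero $s_*\in J$. In that case the solution \eqref{nies} exists with the same depth $D_0$, and has $s_0=\sigma=s_*$. Comparing with it, Eq.~\eqref{claim} shows that $s_0-s_*$ and $\sigma-s_*$ have the same sign. Hence $\operatorname{sgn}\Delta=\operatorname{sgn}\Theta$.

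For the table, write
\[
g_{11}\Theta=(g_{11}-b)(g_{12}^2-g_{11}g_{22})+b\,g_{12}(g_{12}-g_{11}).
\]
By Eq.~\eqref{nec}, $0\le b<g_{11}$, and $b>0$ when $g_{11}g_{22}=g_{12}^2$. This gives all entries except the two marked ``both''.

In those two cases $\Theta$ changes sign at $b_*\in(0,g_{11})$. If $g_{11}g_{22}<g_{12}^2$, every $b\in[0,g_{11})$ occurs by Theorem~\ref{th2}(a). If $g_{11}g_{22}>g_{12}^2$ and $g_{11}<g_{12}$, then $g_{22}>g_{12}$ and $b_*>v_c^2$. Every $b\in(v_c^2,g_{11})$ occurs by Theorem~\ref{th2}(b), on taking $D_0$ so small that $b(1-D_0)\ge v_c^2$. \qed

\emph{Proof of Proposition~\ref{prop}.} The solitons exist by Theorem~\ref{th2}(a). For $g_{22}<0$, Eqs.~\eqref{G} and \eqref{Ypos} give $\nu'^2\ge4|g_{22}|n_0\nu^2(1-\nu)$. Integrating,
\begin{equation}\label{nup}
n(\xi)\le n_0\sech^2\big(\sqrt{|g_{22}|n_0}\,\xi\big).
\end{equation}
The bound \eqref{Dlow} holds for every soliton, so the half width of $D$ is at least $\ln2/(2\sqrt{g_{11}})$. It is therefore enough to show that $n_0\to\infty$.

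In the limit considered, $A_0\to g_{11}/(2g_{12})$. Since $n_0>A_0/D_0$, the peak density stays away from zero. Suppose it stays bounded along a sequence. Then $u$ solves the linear equation in Eq.~\eqref{ode} with bounded coefficients, and $u(0),u'(0)\to0$. So $D'\to0$ locally uniformly, while $|D'|\le2\sqrt{g_{11}}$. By Eq.~\eqref{nup} and dominated convergence, $A_0=\int_0^\infty n|D'|\,d\xi\to0$, a contradiction. \qed

\end{document}
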